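# Cartan's realization problem in infinite type, without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Struchiner proved that Cartan's realization problem of finite type is solvable exactly when its data define a Lie algebroid. In infinite type, the known general existence theorem requires real-analytic data. We prove it for $C^\infty$ data whose complex characteristic variety is nonsingular, with no ellipticity or hyperbolicity assumption. Finite type is the case where this variety is empty. The statement fails if one ordinary double point is allowed.

## 1. Results

### Previous work

Fernandes and Struchiner [FS1] study the equations $d\theta^k=\sum_{i<j}C^k_{ij}(h)\theta^i\wedge\theta^j$ and $dh=\sum F_i(h)\theta^i$ for a coframe $\theta$ and a map $h$. They show that (i) realizations exist if and only if the data define a Lie algebroid, (ii) realizations are locally source fibres of a local groupoid, and (iii) the orbits of the algebroid determine which germs occur together. The global finite type theory is in [FS2].

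Most geometric problems have infinite type: some derivatives of $h$ remain free, however often one prolongs. The best general result here is the Cartan–Bryant theorem [B, Theorems 3 and 4]. In the form given by Fernandes and Smilde [FSm], it says that an **analytic** formally integrable relative algebroid has a realization through every point of every prolongation. They note that this is the only general existence statement available to them.

Smooth existence is known for special classes of systems, including:

- complex structures [NN] and elliptic analytic Lie equations [Ml];
- linear elliptic systems satisfying the $\delta$-estimate [Mk];
- involutive hyperbolic systems [K, Y];
- determined nonlinear equations of real principal type [GY].

Linear complexes with simple characteristics were studied in [GS, R].

### The theorem

All data below are real and $C^\infty$. Let $V=\mathbb R^n$. *Cartan data* consist of an open subset $Y$ of a finite-dimensional vector space $W$, functions $C^k_{ij}=-C^k_{ji}$ on $Y$, and an affine subbundle $Y_1\subset Y\times(V^*\otimes W)$. A *realization* is an $n$-manifold with a coframe $\theta$ and a map $h$ to $Y$ such that
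$$d\theta^k=\sum_{i<j}C^k_{ij}(h)\,\theta^i\wedge\theta^j,\qquad dh=\sum_i q_i\theta^i,\qquad (h,q)\in Y_1. \tag{1}$$
It passes *through* the values of $(h,q)$.

The vector bundle $\mathcal T$ on which $Y_1$ is modelled is the *tableau*. The setting of [FS1] is $\mathcal T=0$. We call $\mathcal T$ *involutive* if each $\mathcal T_y$ is involutive in Cartan's sense and $\dim\mathcal T_y^{(1)}$ is constant.

The identity $d^2=0$ gives two conditions at a point $(y,q)\in Y_1$.

**(J1)** Apply $d$ to $\sum_{i<j} C^k_{ij}(h)\theta^i\wedge\theta^j$ and substitute (1). The resulting 3-form vanishes at $(y,q)$.

**(J2)** There are $q'_{ij}\in W$ such that each $(q_i,(q'_{ij})_j)$ is tangent to $Y_1$ at $(y,q)$ and $q'_{ij}-q'_{ji}=-\sum_kC^k_{ij}(y)q_k$.

For $\mathcal T=0$ these are the Lie algebroid axioms. The *orbits* in $Y$ are the orbits of the family of vector fields $y\mapsto S(y)e$, where $S$ is a section of $Y_1$ and $e\in V$.

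The *symbol* at $\zeta\in V^*_{\mathbb C}$ is the map $W_{\mathbb C}\to ((V^*\otimes W)/\mathcal T_y)_{\mathbb C}$, $w\mapsto[\zeta\otimes w]$. The dimension of its kernel is the *multiplicity*. The cokernel of its transpose is the *characteristic sheaf* $\mathcal M_y$ on $\mathbb{CP}^{n-1}$. The support $\Xi_y$ of this sheaf is the *characteristic variety*. We say that the *characteristics are nonsingular* if the following hold.

**(N1)** Each $\Xi_y$ is nonsingular, and $\mathcal M_y$ is a vector bundle on the reduced variety $\Xi_y$.

**(N2)** Near each point of multiplicity at least 2, the set $\{(y,[\zeta]):[\zeta]\in\Xi_y\}$ is a submanifold that submerses to $Y$, and the multiplicity is constant on it.

The variety may be empty, may have real points, and may have components of different dimensions.

**Theorem 1.** *Consider smooth Cartan data with involutive tableau and nonsingular characteristics.*

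*(i) There is a smooth realization through every point of $Y_1$ if and only if (J1) and (J2) hold on $Y_1$.*

*If these conditions hold, then:*

*(ii) Every formal power series realization agrees to any prescribed finite order with a smooth realization.*

*(iii) Two points of $Y$ lie in the same orbit if and only if they are joined by a finite chain of connected realizations whose consecutive images in $Y$ intersect.*

Prolongation only twists the characteristic sheaf, so it preserves (N1) and (N2).

**Corollary 2.** *A smooth formally integrable relative algebroid with nonsingular characteristics has a realization through every point of every prolongation. A smooth formally integrable nonlinear PDE system with nonsingular characteristics has a smooth local solution through every point of every prolongation.*

To my knowledge these results are new. Theorem 1(i) contains part (i) of [FS1], and Corollary 2 removes analyticity from the Cartan–Bryant theorem for this class. Parts (ii) and (iii) are counterparts of the other two statements of [FS1]. In infinite type a point no longer determines a germ, and I do not claim that a chain can be replaced by a single realization.

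The class is large. Every nonsingular projective variety defined over $\mathbb R$ comes from an involutive tableau satisfying (N1), obtained by truncating its coordinate ring in high degree. So the systems covered need not be elliptic, hyperbolic or determined.

**Neither (N1) nor (N2) can be dropped.** Regard an equation $Lu=f$, where $L$ is a nowhere vanishing complex vector field, as a real system. It gives Cartan data on $Y=\{(x,u)\}$, with $\theta=dx$ and involutive tableau, satisfying (J1) and (J2).

- For Lewy's operator, $\Xi_y$ is a pair of lines meeting in one point.
- For Mizohata's operator $\partial_t+it\partial_x$, (N1) holds everywhere and (N2) fails at $t=0$.

Both equations are unsolvable near the origin for suitable smooth $f$ [H, Chapter XXVI].

**Method.** We prove a Carleman estimate for the linearized equations at an approximate solution, where they form only an approximate complex, and then run a Newton iteration. Several ingredients are borrowed: Hörmander's convex weights, the Bochner–Kodaira identity, Koszul normal forms (compare [GS, R]), the integrability of characteristics [GQS], and Nash–Moser iteration for nonlinear complexes, as in Hamilton's work.

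## 2. Reduction to a nonlinear complex

Let $E_0,E_1,E_2$ be Euclidean spaces and let $U\subset E_0$ be open. For maps $u$ from open subsets of $\mathbb R^n$ to $U$, consider
$$F(u)=a(u,\partial)u+F_0(u),\qquad \mathcal B_u=b(u,\partial)+b_0(u,\partial u).$$
Here $a(u,\zeta):E_0\to E_1$ and $b(u,\zeta):E_1\to E_2$ are linear in $\zeta$, and $b_0$ is affine in $\partial u$. For $p=(p_1,\dots,p_c)$, define the Koszul maps
$$\kappa_0w=(p_jw)_j,\qquad \kappa_1z=(p_jz_k-p_kz_j)_{j<k}\qquad(w,z_j\in\mathbb C^r).$$
We use three hypotheses.

**(H1)** $\mathcal B_uF(u)=0$ for every map $u$.

**(H2)** For each fixed $u\in U$, $\ker b(u,\partial)=\operatorname{im}a(u,\partial)$ on polynomials.

**(H3)** Each $(u_0,\zeta_0)\in U\times(\mathbb C^n\setminus0)$ has a conic neighbourhood on which, for some $r,c\ge0$,
$$I=aH_0+H_1b+\iota\pi,\qquad \pi\iota=I_{\mathbb C^{rc}},\qquad aJ_0=\iota\kappa_0,\qquad J_2b=\kappa_1\pi. \tag{2}$$
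All matrices here are smooth, and holomorphic and homogeneous in $\zeta$. The degree is $-1$ for $H_0,H_1$ and $0$ for $\iota,\pi,J_0,J_2$. After a permutation of coordinates, $p_j=\zeta_j-f_j(u,\zeta_{c+1},\dots,\zeta_n)$ with $f_j$ of degree 1. If $\zeta_0$ is real, the $p_j$ are real for real $\zeta$.

**Lemma 3.** *Under the hypotheses of Theorem 1 together with (J1) and (J2), the equations (1) are, locally in $Y$, a system $F(u)=0$ satisfying (H1)–(H3).*

*Proof.* Locally choose a section $S$ of $Y_1$ and smooth surjections $\Pi_1(y):V^*\otimes W\to Q_1$ and $\Pi_2(y):V^*\otimes Q_1\to Q_2$, with kernels $\mathcal T_y$ and $(1\otimes\Pi_1)(S^2V^*\otimes W)$. Let $u=(\theta,h)$ take values in $GL_n\times Y$. Let $X_i$ be the frame dual to $\theta$, let $q_i=X_ih$, and let $\widetilde C$ be the structure functions of $\theta$. Put $F=(F_1,F_2)$, where
$$F_1=d\theta-\sum_{i<j}C_{ij}(h)\theta^i\wedge\theta^j,\qquad F_2=\Pi_1(h)(q-S(h)).$$

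*(H1).* We have $X_iq_j-X_jq_i=-\sum\widetilde C^k_{ij}q_k$, and $\Pi_2$ kills the contribution of the symmetric part of $X_iq_j$. Hence
$$\big(dF_1,\ \Pi_2(h)(X_iF_2)_i\big)=\Phi(u;q,\widetilde C),$$
where $\Phi$ is a polynomial of degree at most 2 in $(q,\widetilde C)$. Put $\hat q=q-\Pi_1^+F_2$, with $\Pi_1^+$ a smooth right inverse of $\Pi_1$. Then $(h,\hat q)\in Y_1$, so (J1) and (J2) give $\Phi(u;\hat q,C(h))=0$. The differences $q-\hat q$ and $\widetilde C-C(h)$ are linear in $F$, with coefficients depending on $u$. Therefore $\Phi(u;q,\widetilde C)=-b_0F$ with $b_0$ affine in $\partial u$.

*(H2).* The symbol sequence is a direct sum of two sequences. The first consists of copies of $\Lambda^1\to\Lambda^2\to\Lambda^3$ with maps $\zeta\wedge$. It satisfies (H2), and it satisfies (H3) with $r=0$. The second is $W\to Q_1\to Q_2$, with $\zeta$ written in the coframe $\theta$. It satisfies (H2) because the symbol module of an involutive tableau has a linear free resolution [BCG, Chapter VIII].

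*(H3).* It remains to treat the second sequence. Work in an affine chart, say $\zeta_n=1$, and extend by homogeneity at the end. Consider the local ring of germs at $(u_0,[\zeta_0])$ that are smooth, and holomorphic in $\zeta$. Over this ring, Gaussian elimination splits the sequence into a contractible part, which supplies $H_0$ and $H_1$, and a sequence $(a',b')$ whose matrices vanish at the base point. The source of $a'$ has dimension $r$, the multiplicity.

At $u=u_0$, the transposed sequence is exact over holomorphic germs, by (H2), graded duality and flatness. So $a'^{\,t}$ is a minimal presentation of the stalk of $\mathcal M$. If $r=0$ we are done. Otherwise, by (N1) and the uniqueness of minimal presentations, we can change bases so that $a'(u_0,\cdot)$ is the map $\kappa_0$ built from local graph equations of the characteristic variety.

For nearby $u$, the matrix $a'$ vanishes on a smooth family of graphs $p(u,\zeta)=0$ extending this one. This follows from the implicit function theorem if $r=1$, and from (N2) if $r\ge2$. These graphs are the local characteristic varieties, so they are invariant under conjugation when $\zeta_0$ is real. Hadamard's lemma gives $a'=\iota\kappa_0$, with $\iota=I$ at the base point. Put $\pi=\iota^{-1}$.

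The $p_j$ are part of a coordinate system, so $b'\iota\kappa_0=0$ implies $b'\iota=L\kappa_1$ for some matrix $L$. Exactness at $u_0$ gives $\kappa_1=L'L\kappa_1$ there, for some $L'$. The rows of $\kappa_1$ have independent linear parts, so $L'L=I$ at the base point. Take $J_2$ to be a left inverse of $L$, and $J_0$ to be the inclusion of the source of $a'$. ∎

From now until the end of Section 5, assume (H1)–(H3). Let $\mathcal R_k$ be the set of polynomials $z$ of degree at most $k$ with $z(0)\in U$ and $F(z)=O(|x|^k)$. Thus $\mathcal R_0=U$.

**Lemma 4.** *Truncation $\mathcal R_{k+1}\to\mathcal R_k$ is a surjective smooth affine bundle.*

*Proof.* Let $f_k$ be the degree $k$ Taylor term of $F(z)$. The lifts of $z$ are the polynomials $z+v$, with $v$ homogeneous of degree $k+1$ and $a(z(0),\partial)v=-f_k$. By (H1), $b(z(0),\partial)f_k=0$, so by (H2) such a $v$ exists. In each degree the ranks of $a$ and $b$ are lower semicontinuous and have constant sum. They are therefore locally constant. ∎

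Write $\mathbb B_R=\{|x|<R\}$. The main analytic result is the following.

**Theorem 5.** *For $u_0\in U$ there is $\delta>0$ with the following property. Let $k\ge1$, and let $K\subset\mathcal R_k$ be compact, with $|z(0)-u_0|\le\delta/2$ on $K$. For all small $\varepsilon>0$ there are smooth solutions $u_z$ of $F(u)=0$ on $\mathbb B_{\varepsilon/2}$, depending continuously in $C^k$ on $z\in K$, whose $k$-jets are everywhere within $O(\varepsilon)$ of $z$, uniformly on $K$.*

Let $\mathcal A_u=a(u,\partial)+a_0(u,\partial u)$ be the linearization of $F$. Differentiating (H1) with respect to $u$ gives
$$\mathcal B_u\mathcal A_u=\Omega(x,\partial)+\Omega_0. \tag{3}$$
Here $\Omega(x,\zeta)$ is linear in $\zeta$ and in $F(u)$, with coefficients smooth in $u$. The zero order term $\Omega_0$ is linear in $(F(u),\partial F(u))$, with coefficients smooth in $(u,\partial u)$.

The substitution $x\mapsto\varepsilon x$ replaces $F_0$ by $\varepsilon F_0$ and $b_0$ by $\varepsilon b_0(u,\partial u/\varepsilon)$. The resulting systems $F_\varepsilon$ are smooth in $\varepsilon\in[0,1]$ and all have the same symbols. Proposition 7 and Lemma 8 below hold uniformly for this family.

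## 3. A local estimate

Unmarked norms are $L^2$ norms. Fix $u_0\in U$, and fix an integer $N=N(n)$ large enough for the finitely many symbol seminorms used below.

On $\mathbb B_2$, let $\mathcal A=a(u,\partial)+a_0$ and $\mathcal B=b(u,\partial)+b_0$ have smooth coefficients. Since $ba=0$, the operator $\mathcal{BA}$ has order one. Let $\Omega$ be its first order part. For a real function $\varphi$ put
$$A=e^{-\varphi}\mathcal Ae^{\varphi},\qquad B=e^{-\varphi}\mathcal Be^{\varphi}.$$

**Lemma 6.** *Given $M$, there are $\delta_1,\lambda_1,C>0$ with the following property. Suppose that $\lambda\ge\lambda_1$, $T\ge\lambda^2$ and $0<\eta\le1/T$, and that on $\mathbb B_2$*
$$\|u\|_{C^N},\ |a_0|,\ |b_0|\le M,\qquad \|\nabla\varphi\|_{C^N}\le MT,\qquad |\Omega(x,\zeta)|\le M\eta|\zeta|,$$
$$|u-u_0|\le\delta_1,\qquad \varphi''\ge\lambda^2I,\qquad T|\nabla u|\le\delta_1\lambda^2 .$$
*Then for $g\in C_c^\infty(\mathbb B_1,E_1\otimes\mathbb C)$,*
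$$\|g\|\le C\Big(\lambda^{-1}(\|A^*g\|+\|Bg\|)+\eta\|\nabla g\|+\|1_{|D|\le T}\,g\|\Big).$$
*The last term can be omitted if $|\nabla\varphi|\ge T/2$ on $\mathbb B_2$.*

*Proof.* **Step 1: brackets.** Work in a neighbourhood from (H3) with $rc>0$, shrinking it as needed. Let $\partial_x$ denote differentiation through $u(x)$ at fixed $\zeta$. Put
$$s_{jk}=\partial_\zeta p_j\cdot\partial_xp_k-\partial_xp_j\cdot\partial_\zeta p_k,\qquad t_{jk}=\partial_\zeta p_j\cdot\overline{\partial_xp_k}-\partial_xp_j\cdot\overline{\partial_\zeta p_k}.$$
We have $\Omega=\partial_\zeta b\cdot\partial_xa+ba_0+b_0a$. On $\{p=0\}$ we have $aJ_0=0$ and $J_2b=0$. Using also $ba=0$ and its first derivatives, we obtain on $\{p=0\}$
$$J_2\Omega J_0=J_2(\partial_\zeta b\cdot\partial_xa)J_0=\partial_\zeta(J_2b)\cdot\partial_x(aJ_0)=\partial_\zeta\kappa_1\cdot\partial_x\kappa_0=(s_{jk}I_r)_{j<k}.$$
Let $s^\circ_{jk}$ be $s_{jk}$ with $\zeta_1,\dots,\zeta_c$ replaced by $f_1,\dots,f_c$. Hadamard's lemma gives
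$$s_{jk}=\sum_l\gamma_{jkl}\,p_l+s_{jk}^\circ,\qquad |s^\circ_{jk}|\lesssim\eta|\zeta|, \tag{4}$$
where $\gamma$ and $s^\circ$ are smooth in $(u,\nabla u,\zeta)$ and homogeneous of degrees 0 and 1 in $\zeta$.

We also have
$$|t_{jk}-s_{jk}|\lesssim|\nabla u|\,|\operatorname{Im}\zeta|. \tag{5}$$
If $\zeta_0$ is real, this holds because $t_{jk}=s_{jk}$ at real $\zeta$. Otherwise it holds because $|\zeta|\lesssim|\operatorname{Im}\zeta|$ near $\zeta_0$.

**Step 2: localization.** From now on set $\zeta=\xi-i\nabla\varphi(x)$ and $m=T+|\xi|$. Let $\operatorname{Op}$ be Weyl quantization, and let $S^j=S(m^j,\,dx^2+m^{-2}d\xi^2)$. We use the following facts, which hold uniformly in $T$ [H, §§18.5–18.6]:

- the composition and commutator formulas;
- symbols in $S^0$ and $S^{-1}$ give operators of norm $O(1)$ and $O(1/T)$;
- the sharp Gårding inequality: a nonnegative Hermitian matrix symbol in $S^1$ gives an operator bounded below by $-C$.

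Fix an even function $\vartheta\in C_c^\infty(\mathbb B_1,[0,1])$ equal to 1 on $\mathbb B_{1/2}$, and a cutoff $\chi_0\in C_c^\infty(\mathbb B_2)$ equal to 1 on $\mathbb B_1$. Put
$$\psi_*=\chi_0(x)\,\vartheta(\eta\xi)\,(1-\vartheta(\xi/T)),$$
omitting the last factor if $|\nabla\varphi|\ge T/2$. Then $\psi_*\in S^0$, and
$$\|g\|^2\le\langle\operatorname{Op}(\psi_*^2)g,g\rangle+C\|g\|\big(\eta\|\nabla g\|+T^{-1}\|g\|+\|1_{|D|\le T}g\|\big), \tag{6}$$
with the corresponding omission.

Using a finite homogeneous partition of unity in $\zeta$, write $\psi_*^2$ as a sum of squares $\psi^2$, each supported in one neighbourhood from (H3). This is possible for small $\delta_1$. Fix one such $\psi$. Choose real $\psi_1,\psi_2\in S^0$ supported in the same neighbourhood, with $\psi_1=1$ near $\operatorname{supp}\psi$ and $\psi_2=1$ near $\operatorname{supp}\psi_1$. We can arrange that $|\zeta|\asymp m$ and $\eta m\lesssim1$ on their supports.

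Put $\Psi=\operatorname{Op}(\psi_1)$ and $P_j=\operatorname{Op}(\psi_2p_j)$. These are bounded operators. Let $K_0,K_1$ be the Koszul maps formed from the $P_j$.

**Step 3: two Koszul estimates.** We claim that
$$\|\Psi K_1K_0y\|\lesssim\|K_0y\|+\|y\|, \tag{7}$$
$$\lambda\|\Psi e\|\lesssim\|\Psi K_0^*e\|+\|\Psi K_1e\|+\|e\|. \tag{8}$$
The Poisson brackets in $(x,\xi)$ are
$$\{p_j,p_k\}=s_{jk},\qquad -i\{p_k,\bar p_j\}=2\varphi''(\partial_\zeta p_k,\overline{\partial_\zeta p_j})-it_{kj}.$$
The symbol $\psi_1s^\circ_{jk}$ lies in $S^1$ and is uniformly bounded, by (4). The sharp Gårding inequality, applied to its real and imaginary parts with both signs, shows that its operator has norm $O(1)$. So (4) gives
$$\Psi[P_j,P_k]=-i\sum_l\operatorname{Op}(\psi_1\gamma_{jkl})P_l+O(1),$$
which proves (7).

For (8), use the algebraic identity
$$\|K_0^*e\|^2+\|K_1e\|^2=\sum_{j,k}\|P_je_k\|^2+\sum_{j,k}\langle[P_k,P_j^*]e_j,e_k\rangle. \tag{9}$$
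By (4) and (5), on $\operatorname{supp}\psi_1$ we have
$$-i\{p_k,\bar p_j\}+i\sum_l\gamma_{kjl}p_l=2\varphi''(\partial_\zeta p_k,\overline{\partial_\zeta p_j})+O(\delta_1\lambda^2+1).$$
The matrix $(\partial p_j/\partial\zeta_k)_{j,k\le c}$ is the identity. So the Hermitian part of the displayed matrix is at least $\lambda^2I$ when $\delta_1$ is small and $\lambda_1$ is large. Subtract $\lambda^2I$, multiply by $\psi_1^2$, and apply the sharp Gårding inequality, recalling that $\lambda^2\le T$. This gives
$$\sum_{j,k}\langle[P_k,P_j^*]\Psi e_j,\Psi e_k\rangle\ge\lambda^2\|\Psi e\|^2-C\|e\|\sum_l\|P_l\Psi e\|-C\|e\|^2.$$
Apply (9) to $\Psi e$, absorb the middle term using the first sum in (9), and use $[P_j,\Psi]=O(1)$. This proves (8).

**Step 4: conclusion.** Put $z=\operatorname{Op}(\psi\pi)g$, $z'=\operatorname{Op}(\psi\iota^*)g$ and $\mathcal E=\|A^*g\|+\|Bg\|+\|g\|$. Up to bounded operators, $A$ and $B$ have symbols $ia(u,\zeta)$ and $ib(u,\zeta)$. Hence (2) gives
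$$\|K_1z\|+\|K_0^*z'\|\lesssim\mathcal E,\qquad \langle\operatorname{Op}(\psi^2)g,g\rangle=\langle z,z'\rangle+O(T^{-1}\mathcal E\|g\|).$$
When $rc=0$, the term $\langle z,z'\rangle$ is absent.

Let $\lambda^{-1}\le\nu\le1$. Let $y$ minimize $\|z-K_0y\|^2+(\nu\lambda)^2\|y\|^2$, and put $e=z-K_0y$. Then
$$\|e\|\le\|z\|,\qquad \nu\lambda\|y\|\le\|z\|,\qquad K_0^*e=(\nu\lambda)^2y.$$
By (7) and (8), $\|\Psi e\|\lesssim\nu\|g\|+\lambda^{-1}\mathcal E$. Also $\|z'-\Psi z'\|\lesssim T^{-1}\|g\|$. Therefore
$$|\langle z,z'\rangle|\le|\langle y,K_0^*z'\rangle|+|\langle e,z'\rangle|\lesssim\nu\|g\|^2+(\nu\lambda)^{-1}\mathcal E\|g\|.$$
Sum over the finitely many $\psi$ and insert the result in (6). Choosing first $\nu$ small and then $\lambda_1$ large absorbs all multiples of $\|g\|^2$ on the right. ∎

## 4. The Carleman estimate

For $R\in[\frac12,1]$, put $d=R^2-|x|^2$ and $\varphi=\tau/d$. Let $A,B$ be the corresponding conjugates of $\mathcal A_u,\mathcal B_u$.

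**Proposition 7.** *There are $\delta,\tau_0,C>0$ with the following property. If $\tau\ge\tau_0$, $\|u-u_0\|_{C^N(\mathbb B_R)}\le\delta$, and $|F(u)|\le\eta$ on $\mathbb B_R$ with $0<\eta\le\delta$, then*
$$\|g/d\|\le C\big(\tau^{-1/2}(\|A^*g\|+\|Bg\|)+\eta\|\nabla g\|\big) \tag{10}$$
*for every $g\in H^1$ with compact support in $\mathbb B_R$.*

*Proof.* By density we may take $g$ smooth. Let $\lambda$ be large and $\sqrt\tau\ge100\lambda$. Take a Whitney cover of $\mathbb B_R$ by balls with centres $x_i$ and radii $\ell_i=\lambda d_i/\sqrt\tau$, where $d_i=d(x_i)$. It has bounded overlap, and there are subordinate cutoffs with $\sum\chi_i^2=1$ and $|\nabla\chi_i|\lesssim1/\ell_i$. On the doubled balls, $0.9\le d/d_i\le1.1$.

Rescale by $x=x_i+\ell_iy$, multiply the operators by $\ell_i$, and set
$$T_i=\lambda\sqrt\tau\,|x_i|/d_i+\lambda^2,\qquad \eta_i=\ell_i\eta.$$
In the variable $y$ we have $\varphi''\ge2\tau\ell_i^2/d^2\ge\lambda^2$ and $|\nabla\varphi|\lesssim T_i$. The higher derivatives of $\varphi$ are $O(\lambda^2/d_i)$, hence $O(T_i)$. Together with (3), this gives the bounds of Lemma 6 with $M$ independent of $\lambda$ and $\tau$.

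Since $T_i\ell_i\le2\lambda^2$, the remaining hypotheses hold if $2\delta\le\delta_1$ and $2\lambda^2\delta\le1$. Moreover $|\nabla_y\varphi|\ge T_i/2$ unless $|x_i|<4\ell_i$. Call these exceptional balls *central*. Their number is bounded.

Apply Lemma 6 to $\chi_ig$, divide by $d_i$, and sum the squares. The derivatives of the $\chi_i$ contribute $O(\lambda^{-1})\|g/d\|$. Fix $\lambda$ large enough to absorb this, and then fix $\delta$. We obtain (10) with the additional term
$$C\sum_{i\text{ central}}\|1_{|D|\le C\sqrt\tau}\,\chi_ig\| \tag{11}$$
on the right.

Suppose that (10) fails for every choice of $C$ and $\tau_0$. Then there is a sequence of data with $\tau\to\infty$ and $\|g/d\|=1$, along which the bracket in (10) tends to zero. Rescale unitarily by $y=\sqrt\tau x$. Pass to a subsequence on which $g$ converges weakly in $L^2$ to some $g_\infty$, while $u(0)\to u_*$ and $R\to R_*$.

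The rescaled central cutoffs are uniformly Lipschitz and supported in a fixed ball. So the operators in (11) form a precompact family of compact operators. Since (11) stays bounded away from zero, $g_\infty\neq0$. Passing to the limit in $\tau^{-1/2}A^*g$ and $\tau^{-1/2}Bg$ gives
$$a(u_*,Z)^*g_\infty=0,\qquad b(u_*,Z)g_\infty=0,\qquad Z_j=\partial_j+2R_*^{-4}y_j.$$

The $Z_j$ are annihilation operators. Up to a constant, they act on Hermite functions of degree $k$ as the $\partial_j$ act on homogeneous polynomials of degree $k$. Each Hermite component $g_k$ of $g_\infty$ is therefore killed by $b(u_*,Z)$. By (H2), $g_k=a(u_*,Z)v$ for a Schwartz function $v$. Then $\|g_k\|^2=\langle g_\infty,a(u_*,Z)v\rangle=0$. Thus $g_\infty=0$, a contradiction. ∎

## 5. The iteration

**Lemma 8.** *Fix constants $D_k$ for $k\ge1$, and an integer $\mu\ge100n$. There is $\Lambda(\mu)$ such that the following holds for $\Lambda\ge\Lambda(\mu)$, $\eta=\Lambda^{-\mu}$ and $R\in[\frac12,1]$. Suppose $u:\mathbb R^n\to U$ satisfies*
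$$\|u-u_0\|_{C^N}\le\delta,\qquad |\nabla^ku|\le D_k\Lambda^{k-1}\ \ (k\ge1),\qquad |F(u)|\le\eta\ \text{ on }\mathbb B_R.$$
*Then there is $v:\mathbb R^n\to E_0$, with Fourier support in $|\xi|\le\Lambda^{1.1}$, such that*
$$|v|\le\eta^{2/3},\qquad |F(u+v)|\le\eta^{6/5}\ \text{ on }\mathbb B_{R'},\qquad R'=R-(\log\Lambda)^{-1/2}.$$
*The map $u\mapsto v$ is continuous for uniform convergence of each derivative.*

*Proof.* Fix an odd integer $s\ge n+10\mu$. We will choose $\tau$ depending on $\mu$ and the $D_k$, and then take $\Lambda\ge\tau^4$ large. Put
$$\sigma=\Lambda^{-1/4},\qquad \nu=\sigma^\mu=\eta^{1/4},\qquad \Gamma=(1-\Lambda^{-2}\Delta)^{1/2},\qquad \|\cdot\|_t=\|\Gamma^t\cdot\|.$$

**Preliminary bounds.** We have $|\nabla^kF(u)|\lesssim\Lambda^k$ for every $k$. Interpolating between orders $0$ and $k\mu$ gives
$$|\nabla^kF(u)|\lesssim\eta\Lambda^{k+1}\quad\text{on }\mathbb B_R. \tag{12}$$
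Let $f=-e^{-\varphi}F(u)$, extended by zero. Then $Bf=0$ on $\mathbb B_R$, and $\|f\|_s\le C_\tau\eta\Lambda$.

Choose a cutoff $\chi$ equal to 1 on $\{d\ge\sigma\}$ and supported in $\{d\ge\sigma/2\}$, with $|\nabla^k\chi|\lesssim\sigma^{-k}$. On $\mathbb R^n$ define
$$\hat A=\mathcal A_u+\chi\, a(u,\nabla\varphi),\qquad \hat B=\mathcal B_u+\chi\, b(u,\nabla\varphi).$$
Write these operators in the variable $X=\Lambda x$. All derivatives of positive order of their coefficients are then bounded independently of $\tau$ and $\Lambda$, because $|\nabla^k(\chi\nabla\varphi)|\lesssim\Lambda^{(3+k)/4}$. A commutator with $\Gamma^t$ involves only such derivatives. So, for each fixed $t$, the operators
$$\Gamma^tL\Gamma^{-t}-L\qquad(L=\hat A^*\text{ or }\hat B) \tag{13}$$
lie in a bounded subset of $\operatorname{Op}S^0_{1,0}$ in the variable $X$.

Put $\rho=(d-\sigma)_+^{\mu+1}$ and $\tilde\rho=\rho+\sigma^{\mu+1}$. Then
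$$|\nabla\rho|\lesssim\rho/d+\nu,\qquad \tilde\rho(x)\lesssim\tilde\rho(x')(1+\Lambda|x-x'|)^{\mu+1}.$$
Operators of order zero in $X$ are bounded on $L^2$, and their kernels decay rapidly off the diagonal. They are therefore uniformly bounded for the norm $\|\tilde\rho\,\cdot\|$.

**The linear step.** Let $w\in H^{s+1}$ minimize $\|f-\hat Aw\|_s^2+\nu^2\|w\|_{s+1}^2$. The minimizer is real and depends continuously on $u$. Put $g=f-\hat Aw$ and $G=\Gamma^{s-1}g\in H^1$. Comparison with $w=0$ and the Euler–Lagrange equation give
$$\|g\|_s\le\|f\|_s,\qquad \nu\|w\|_{s+1}\le\|f\|_s,\qquad \Gamma^{-s-1}\hat A^*\Gamma^{s+1}G=\nu^2\Gamma^{s+1}w.$$
The last expression has norm at most $\nu\|f\|_s$.

Since $s$ is odd, $\Gamma^{s-1}$ is a differential operator. Hence on $\{d>\sigma\}$,
$$\Gamma^{s-1}\hat B\Gamma^{1-s}G=-\Gamma^{s-1}BAw.$$
By (3) and (12), its $L^2$ norm on this set is $O(\eta\Lambda^2\|w\|_s)$, which is $O(\nu\|f\|_s)$. The weighted bounds for (13) now give
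$$\|A^*(\rho G)\|+\|B(\rho G)\|\le C_1\big(\|\rho G/d\|+\nu\|f\|_s\big),$$
with $C_1$ independent of $\tau$ and $\Lambda$. Also $\eta\|\nabla(\rho G)\|\lesssim\eta\Lambda\|f\|_s\le\nu\|f\|_s$.

Apply (10) to $\rho G$, and fix $\tau$ so large that the term $C_1\|\rho G/d\|$ is absorbed. We obtain
$$\|\tilde\rho G\|\lesssim\eta^{5/4}\Lambda,\qquad \|w\|_{s+1}\lesssim\eta^{3/4}\Lambda.$$
For $k\le n$, the operator $\Lambda^{-k}\nabla^k\Gamma^{1-s}$ has order at most zero in $X$. Hence $\|\tilde\rho\nabla^kg\|\lesssim\eta^{5/4}\Lambda^{k+1}$.

**Removing the weight and smoothing.** Take a cutoff $\chi_1$ equal to 1 on $\mathbb B_{R'}$ and supported in $\mathbb B_{(R+R')/2}$, with $|\nabla^k\chi_1|\lesssim(R-R')^{-k}$. On its support, $d\gtrsim(\log\Lambda)^{-1/2}$. So $1/\tilde\rho$ and each fixed derivative of $\chi_1e^\varphi$ are at most $\Lambda^{o(1)}$ there. Put $v_1=\chi_1e^\varphi w$. For large $\Lambda$, these bounds and Sobolev's inequality give
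$$\|v_1\|_{s+1}\le\eta^{3/4}\Lambda^2,\qquad |F(u)+\mathcal A_uv_1|=|e^\varphi g|\le\eta^{5/4}\Lambda^{n+2}\ \text{ on }\mathbb B_{R'}.$$
Set $v=\vartheta(D/\Lambda^{1.1})v_1$. Then
$$|v|\lesssim\eta^{3/4}\Lambda^{n+2},\qquad \|v-v_1\|_{C^1}\lesssim\Lambda^{n+1-(s-n)/10}\|v_1\|_{s+1}\le\eta^{7/4}\Lambda^{n+3}.$$
Since $\mu\ge100n$, we get $|v|\le\eta^{2/3}$ for large $\Lambda$. Taylor's formula and Bernstein's inequality give, on $\mathbb B_{R'}$,
$$|F(u+v)|\lesssim\eta^{5/4}\Lambda^{n+2}+\eta^{7/4}\Lambda^{n+3}+\eta^{4/3}\Lambda^{1.1}=o(\eta^{6/5}).\qquad∎$$

*Proof of Theorem 5.* Take $\delta$ from Proposition 7, and put $\mu_0=100(n+N+k)$. By Lemma 4, we can lift $z\in K$ continuously to $z^\sharp\in\mathcal R_{\mu_0}$. Fix $\Theta\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ equal to the identity on $\mathbb B_1$, and put $u^{(0)}(x)=z^\sharp(\varepsilon\Theta(x))$. On $\mathbb B_1$ we have $F_\varepsilon(u^{(0)})=O(\varepsilon^{\mu_0+1})$. Choose $D_l$ such that $|\nabla^lu^{(0)}|\le D_l-1$ for all $z\in K$ and $\varepsilon\le1$.

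Set $\Lambda_0=1/\varepsilon$ and $R_0=1$, and define
$$\Lambda_{j+1}=\Lambda_j^{1.1},\qquad R_{j+1}=R_j-(\log\Lambda_j)^{-1/2},\qquad \eta_j=\Lambda_j^{-\mu_j}.$$
Here $\mu_{j+1}=\mu_j+1$ if $\Lambda_{j+1}\ge\Lambda(\mu_j+1)$, and $\mu_{j+1}=\mu_j$ otherwise. For small $\varepsilon$ we have
$$\Lambda_j\ge\Lambda(\mu_j),\qquad R_j\ge\tfrac12,\qquad \eta_j^{6/5}\le\eta_{j+1},\qquad \mu_j\to\infty.$$

Apply Lemma 8 to $F_\varepsilon$ repeatedly, obtaining $u^{(j+1)}=u^{(j)}+v_j$. Bernstein's inequality gives
$$|\nabla^lv_j|\le\Lambda_j^{1.1\,l-2\mu_j/3}\qquad(l\ge0),$$
where derivatives are measured as multilinear maps. For small $\varepsilon$, these bounds preserve the $C^N$ hypothesis of the lemma. They also preserve the bounds involving $D_l$, because $\sum_j\Lambda_{j+1}\eta_j^{2/3}\le1$.

Since $\mu_j\to\infty$, the series $\sum v_j$ converges in every $C^l$, uniformly in $z$. Its $C^k$ norm is at most $\varepsilon^{\mu_0/2}$. The limit $u^{(\infty)}$ is smooth, depends continuously on $z$, and solves $F_\varepsilon=0$ on $\mathbb B_{1/2}$. So $u_z(x)=u^{(\infty)}(x/\varepsilon)$ solves $F=0$ on $\mathbb B_{\varepsilon/2}$. It differs there from $z^\sharp$ by $O(\varepsilon^{\mu_0/2-k})$ in $C^k$, which proves the theorem. ∎

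## 6. Proofs of the main results

**Theorem 1(i) and (ii).** Conditions (J1) and (J2) are necessary. On a realization they follow from $d^2=0$, with $q'_{ij}=X_iq_j$.

Conversely, assume them and apply Lemma 3. Given $z_0\in\mathcal R_k$, take for $K$ a small closed coordinate ball about $z_0$ in $\mathcal R_k$. By Theorem 5, the map $z\mapsto j^k_0u_z\in\mathcal R_k$ is continuous and is uniformly $O(\varepsilon)$-close to the identity. By Brouwer's theorem it takes the value $z_0$. This proves (ii).

For $(y,q)\in Y_1$, choose a 1-jet at $0$ with $\theta=dx$, $d\theta=\sum_{i<j}C_{ij}(y)dx^i\wedge dx^j$, $h=y$ and $dh=q\,dx$. It lies in $\mathcal R_1$, which proves (i).

**Theorem 1(iii).** We use the orbit theorem [S] in the following form. Orbits are immersed submanifolds tangent to the generating fields. If $y$ and $y'$ lie in one orbit, there is a composition of flows
$$\Phi(t)=\exp(t_mS^me_m)\circ\cdots\circ\exp(t_1S^1e_1)(y),$$
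with sections $S^i$ of $Y_1$ and vectors $e_i\in V$, which is a submersion into the orbit at some $t^0$ with $\Phi(t^0)=y'$.

Fix finitely many sections $T_l$ spanning $\mathcal T$. Given a section $S$ of $Y_1$, along any curve $\gamma$ in a realization we can write
$$(h\circ\gamma)'=\Big(S+\sum c_l(s)T_l\Big)(h\circ\gamma)\;\theta(\gamma'), \tag{14}$$
choosing the coefficients $c_l$ of least norm. This time-dependent vector field is tangent to every orbit. Hence a connected realization maps into a single orbit, and so does a chain.

For the converse, restrict $t$ to a small closed ball $\mathbb D$ about $t^0$, in an affine slice on which $\Phi$ is a local chart of the orbit. Let $y_t(s)$, $0\le s\le m$, be the broken trajectory from $y$ with velocity $t_iS^ie_i$ on $[i-1,i]$.

Apply Theorem 5, with $k=1$, on finitely many patches covering the path $y_{t^0}$. We obtain $r_0>0$ with the following property. For each $i$, each closed $r_0$-ball centred on the path, and all small $\varepsilon$, there are realizations $(\theta_w,h_w)$ on $\mathbb B_{\varepsilon/2}$, continuous in $C^1$ as $w$ ranges over the ball, such that uniformly
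$$\theta_w=dx+O(\varepsilon),\qquad h_w=w+O(\varepsilon),\qquad q_w=S^i(w)+O(\varepsilon).$$
Shrink $\mathbb D$ so that $|y_t-y_{t^0}|\le r_0/2$.

Subdivide each $[i-1,i]$ into intervals $J$, with left endpoints $s_J$. Take them so short that the segments $\gamma_J(s)=(s-s_J)t_ie_i$, $s\in J$, stay in $\mathbb B_{\varepsilon/2}$. Let $w_J$ range over the closed $r_0$-ball about $y_{t^0}(s_J)$. Equation (14) for the curves $h_{w_J}\circ\gamma_J$, with $S=S^i$, defines a piecewise continuous time-dependent field on $[0,m]$. Let $z(s)$ be its trajectory from $y$.

This trajectory lies in the orbit and depends continuously on $(t,(w_J))$. As $\varepsilon\to0$ it converges to $y_t$ in the manifold topology of the orbit, uniformly in all parameters. So for small $\varepsilon$, the continuous map
$$t\mapsto t+t^0-\Phi^{-1}(z(m)),\qquad w_J\mapsto w_J-h_{w_J}(0)+z(s_J)$$
sends the product of balls into itself. By Brouwer's theorem it has a fixed point. There $z(m)=y'$ and $h_{w_J}(0)=z(s_J)$ for every $J$. By uniqueness for ordinary differential equations, $z=h_{w_J}\circ\gamma_J$ on $J$. These realizations form the required chain. ∎

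**Corollary 2.** Let $Y$ be a chart in a high prolongation, and let $Y_1$ be the next prolongation over it. For a PDE, take $C=0$ and $\theta=dx$. These are Cartan data whose realizations give realizations, or solutions, of the original problem. Formal integrability gives (J1), (J2) and the constant rank conditions. A sufficiently high prolongation of a tableau is involutive, with a bound depending only on the dimensions [BCG, Sp]. The characteristics remain nonsingular, so Theorem 1(i) applies. Every point of a lower prolongation lifts to a higher one, which completes the proof. ∎
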